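# Optimal oracle-efficient smoothed online learning without the base measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study agnostic online learning when the covariates are $\sigma$-smooth with respect to an unknown measure and the hypothesis class is accessible only through an ERM oracle. We give a polynomial-time learner with regret $\tilde O(\mathfrak R_{\lceil\sigma T\rceil}/\sigma+\sqrt{T/\sigma})$ for every bounded class and all convex Lipschitz losses, where $\mathfrak R_n$ is the Rademacher complexity on $n$ points. For VC dimension $d$ this is the minimax rate $\tilde O(\sqrt{dT/\sigma})$; the best oracle-efficient bound was $\tilde O(d\sqrt{T/\sigma})$. For nonparametric classes we obtain the optimal exponents, improving even the known inefficient algorithms. For i.i.d. covariates we match the Rademacher complexity of the actual unknown distribution.

## 1. Problem and results

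### The model

Let $\mathcal H\subseteq[-1,1]^{\mathcal X}$ be nonempty. We make the usual measurability assumptions; countability of $\mathcal H$ suffices. In round $t=1,\dots,T$ the learner sees $x_t$, predicts $\hat y_t\in[-1,1]$, and then receives a convex 1-Lipschitz loss $f_t:[-1,1]\to\mathbb R$. Its regret is
$$\mathrm{Reg}=\sum_t f_t(\hat y_t)-\inf_{h\in\mathcal H}\sum_t f_t(h(x_t)).$$

The covariates are **$\sigma$-smooth** if, for some fixed probability measure $\mu$,
$$\Pr(x_t\in A\mid x_1,\dots,x_{t-1})\le\mu(A)/\sigma\qquad\text{for all }t,A.$$
The usual definition conditions on the whole history and implies this one. The losses are arbitrary and may be adaptive. The learner's fresh coins are independent of everything revealed before they are drawn. Binary classification is the case $f_t(z)=(1-y_tz)/2$, where the learner outputs a random sign with mean $\hat y_t$.

The **oracle** takes points $z_i$ and signs $w_i\in\{\pm1\}$ and returns $\sup_h\sum_iw_ih(z_i)$. This is equivalent to the optimal value of unweighted absolute-loss ERM, since $|h(z)-w|=1-wh(z)$.

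For $S=(s_1,\dots,s_n)$ and independent uniform signs $\varepsilon_i$, define
$$\widehat{\mathfrak R}(S)=\mathbb E\sup_h\sum_i\varepsilon_ih(s_i),\qquad \mathfrak R_n=\sup_{|S|=n}\widehat{\mathfrak R}(S),\qquad \mathfrak R_n(\mu)=\mathbb E_{S\sim\mu^n}\widehat{\mathfrak R}(S).$$

### Best previous results

Oracle-efficient smoothed learning was first achieved with sampling access to $\mu$ [BDGR, HHSY]. For unknown $\mu$, the following is known.

- Block, Rakhlin and Shetty [BRS] analysed ERM for well-specified labels.
- Blanchard [Bla] gave an inefficient agnostic learner with regret $\tilde O(\sqrt{dT/\sigma})$ for VC dimension $d$. He also proved a lower bound $\Omega(\min\{T,\sqrt{dT(1-\sigma)/\sigma}\})$. For fat-shattering dimension $\mathrm{fat}_\epsilon\lesssim\epsilon^{-\alpha}$, his bound on pseudo-regret is $\tilde O(T^{(2\alpha+1)/(2\alpha+2)}/\sqrt\sigma)$.
- Voitovych, Block, Rakhlin and Shetty [VBRS] gave the first oracle-efficient agnostic learner. Its regret is $\tilde O(d\sqrt{T/\sigma})$, leaving a gap of $\sqrt d$. It also attains Blanchard's nonparametric rate.
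- Chen and Yu [CY] obtained $\tilde O(\sqrt{dT/\sigma})$ for squared loss and pseudo-dimension $d$, inefficiently, under the weaker smoothness condition used here. They leave open both oracle efficiency and the extension to fat-shattering classes in that model.

The case $\sigma=1$ is the hybrid model of Lazaric and Munos [LM]. There Buzaglo and Hazan [BH] obtained $\tilde O(\sqrt{dT})$ oracle-efficiently for binary classes. For real-valued classes, Wu, Sima and Szpankowski [WSS] obtained $\tilde O(T^{\max\{3/4,\,(\alpha+1)/(\alpha+2)\}})$. Okoroafor, Kleinberg and Kim [OKK] obtained near-optimal rates when the adversary is restricted to a known class.

### What is new

**Theorem 1.** There is a polynomial-time learner, given only $T\ge2$ and the oracle, such that for every class and every $\sigma$-smooth covariate sequence,
$$\mathbb E\,\mathrm{Reg}=O\!\left(\log^6T\cdot\Big(\frac{\mathfrak R_{\lceil\sigma T\rceil}}{\sigma}+\sqrt{\frac T\sigma}\Big)\right).$$

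Standard entropy bounds give $\mathfrak R_n=O(\sqrt{dn})$ for VC dimension or pseudo-dimension $d$. They give $\mathfrak R_n=\tilde O_\alpha(n^{\max\{1/2,\,1-1/\alpha\}})$ when $\mathrm{fat}_\epsilon\lesssim\epsilon^{-\alpha}$ (Dudley's integral together with [MV]). Up to logarithms, the comparison is as follows.

| Class | Previous, oracle-efficient | Previous, any algorithm | Theorem 1 |
|---|---|---|---|
| VC or pseudo-dimension $d$ | $d\sqrt{T/\sigma}$ | $\sqrt{dT/\sigma}$ | $\sqrt{dT/\sigma}$ |
| $\mathrm{fat}_\epsilon\lesssim\epsilon^{-\alpha}$, $\alpha\le2$ | $T^{\frac{2\alpha+1}{2\alpha+2}}\sigma^{-1/2}$ | the same | $\sqrt{T/\sigma}$ |
| $\mathrm{fat}_\epsilon\lesssim\epsilon^{-\alpha}$, $\alpha>2$ | $T^{\frac{2\alpha+1}{2\alpha+2}}\sigma^{-1/2}$ | the same | $T^{1-1/\alpha}\sigma^{-1/\alpha}$ |

Each entry in the last column, capped at $T$, is minimax optimal up to logarithms (Section 7).

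**Theorem 2.** There is a polynomial-time learner, given only $T\ge2$ and the oracle, such that for every class and for covariates drawn i.i.d. from any unknown $\mu$,
$$\mathbb E\,\mathrm{Reg}=O\big(\mathfrak R_T(\mu)\log^4T+\sqrt T\big).$$

For absolute loss, even a computationally unbounded learner that knows $\mu$ can be forced to suffer regret $\mathfrak R_T(\mu)$. Theorem 2 is therefore nearly optimal for each pair $(\mathcal H,\mu)$, apart from the additive $\sqrt T$.

Both learners are improper and make $\tilde O(T^3)$ oracle calls per round. The binary learners of [VBRS, BH] are proper and make one call. Our improvement is in regret and generality.

### The idea

Our approach resembles an idea of Haghtalab, Immorlica, Lucier and Wang [HILW], developed for the design of evaluation mechanisms. A best responder who is offered a bounded reward moves only if it lies in a margin near the decision boundary. The total effect of the reward is thus a *soft margin density*. They control this through the plain mass of the margin, which can be estimated from samples.

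Our best responder is the ERM oracle, and the reward is one new label. Regret is again a soft margin density. We bound it by refusing points that lie in the margin and passing them to another learner. What remains is to bound the mass of the margin.

The difficulty is that adversarial labels can move the margin away from the sample used to measure it. We therefore train on only a $1/\mathrm{polylog}(T)$ fraction of the labels, which limits the information that the adversary can inject. This gives only a weak guarantee: each level passes on at most a quarter of its points, plus an additive term. A logarithmic number of levels then suffices.

No theorem of [HILW] is used as a black box. Perturbing with past covariates appears in [WSS, BH, VBRS], and [BH] analyse a related disagreement region for binary classes.

## 2. The soft margin

Put $\Lambda=\lceil\log_2T\rceil$ and $r(n)=\mathfrak R_n/n$. Since $\mathrm{Reg}\le2T$, we may assume that $T$ exceeds a large absolute constant. Entropy $H$ and mutual information $I$ are in nats. We use three standard facts.

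- **(R1)** Passing to a subsequence does not increase $\widehat{\mathfrak R}$. This is Jensen's inequality.
- **(R2)** $r(n)$ is nonincreasing. To see this, write a sum of $n+1$ terms as $1/n$ times the total of its leave-one-out sums.
- **(R3)** If $k\le m$, then $\mathfrak R_k/\sqrt k\le2\mathfrak R_m/\sqrt m$. Repeat each of $k$ points $p=\lfloor m/k\rfloor\ge m/(2k)$ times. By Khintchine's inequality, a sum of $p$ signs has mean absolute value at least $\sqrt{p/2}$. Jensen's inequality then gives $\mathfrak R_m\ge\sqrt{p/2}\,\mathfrak R_k$.

Write $\delta_x(h)=h(x)$. A **score** is a finite sum $L=\sum_iw_i\delta_{z_i}$ with $w_i\in\{\pm1\}$.

Fix a sample $S=(s_1,\dots,s_{2n})$. For $K\subseteq[2n]$ with $|K|\ge n$, let $A$ be a uniformly random $n$-subset of $K$, and define
$$\Phi_K(L)=\mathbb E_{A,\varepsilon}\sup_h\Big[L(h)+\sum_{i\in A}\varepsilon_ih(s_i)\Big],$$
$$\kappa_K(L,x)=\frac{\Phi_K(L+\delta_x)+\Phi_K(L-\delta_x)}2-\Phi_K(L).$$
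We omit $K$ when $K=[2n]$, and put $a(L,x)=\frac12[\Phi(L+\delta_x)-\Phi(L-\delta_x)]$. Then
$$\Phi(L+w\delta_x)=\Phi(L)+w\,a(L,x)+|w|\,\kappa(L,x)\qquad(w\in\{0,\pm1\}).\tag{1}$$
Moreover, $\Phi(L)\ge L(h)$ for every $h$, and $0\le\Phi(0)\le\min\{\mathfrak R_n,\widehat{\mathfrak R}(S)\}$.

One draw of $(A,\varepsilon)$ and three oracle calls give unbiased estimates of $a$ and $\kappa$. By convexity and $|h|\le1$, these estimates lie in $[-1,1]$ and $[0,1]$ respectively.

We call $\kappa$ the **soft margin**. For a binary class, let $\Delta$ be the gap between the best perturbed scores with $h(x)=1$ and with $h(x)=-1$. Then $\kappa=\mathbb E(1-\Delta/2)_+$, an average of ramps supported near the decision boundary.

## 3. Bounding the mass of the margin

We first show that few sample points lie in their own leave-one-out margin.

**Lemma 1.** Let $n<j\le2n$, let $\theta>0$, and let $L$ be any score. The number of $i\in[j]$ with $\kappa_{[j]\setminus\{i\}}(L,s_i)>\theta$ is at most $2\widehat{\mathfrak R}(S)/\theta$. If $\theta\ge2r(k)$, this number is also less than $k$.

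*Proof.* Let $A'$ be a uniform $(n+1)$-subset of $[j]$. Let $h^*$ maximize $L(h)+\sum_{i\in A'}\varepsilon_ih(s_i)$. If the supremum is not attained, take $h^*$ in the closure of the restriction of $\mathcal H$ to the finitely many points involved.

Given $i\in A'$, the set $A'\setminus\{i\}$ is a uniform $n$-subset of $[j]\setminus\{i\}$. Removing the $i$-th term lowers the supremum by at most $\varepsilon_ih^*(s_i)$. Hence
$$0\le\kappa_{[j]\setminus\{i\}}(L,s_i)\le\mathbb E[\varepsilon_ih^*(s_i)\mid i\in A'].$$
Since $\Pr(i\in A')\ge1/2$, every $Q\subseteq[j]$ satisfies
$$\sum_{i\in Q}\kappa_{[j]\setminus\{i\}}(L,s_i)\le2\,\mathbb E\sum_{i\in Q\cap A'}\varepsilon_ih^*(s_i)\le2\,\widehat{\mathfrak R}\big((s_i)_{i\in Q}\big).$$
For the first claim, let $Q$ consist of all the indices being counted. For the second, any $k$ such indices would give $k\theta<2\mathfrak R_k$, a contradiction. ∎

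Next, deleting a random $1/\log T$ fraction of the sample usually preserves a large soft margin. The entropy inequality in the proof is a special case of entropy contraction for matroid down-walks [CGM]. We prove it directly.

**Lemma 2.** Let $G$ map the $n$-subsets of $[2n]$ to $[0,1]$, with mean $\bar G\ge1/T$. Let $V$ be a uniform $v$-subset of $[2n]$, where $v\le n/(10\Lambda)$. Let $G_V$ be the mean of $G$ over the sets disjoint from $V$. Then $\Pr(G_V>\bar G/2)\ge1/2$.

*Proof.* Draw $A$ with probability proportional to $G(A)$, and list its complement in uniformly random order as $Y_1,\dots,Y_n$. Relative to a uniform tuple of distinct elements, the whole list has density at most $1/\bar G\le T$. Its first $v$ entries have density $G_V/\bar G$, where $V=\{Y_1,\dots,Y_v\}$.

By the chain rule, the relative entropy of the first $u$ entries is $d_1+\dots+d_u$, where
$$d_i=\ln(2n-i+1)-H(Y_i\mid Y_{<i}).$$

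We claim that $d_{i+1}\ge d_i$. Given $Y_{<i}$, the variables $Y_i$ and $Y_{i+1}$ have the same law on $N=2n-i+1$ elements and are never equal. Independent variables with that law are equal with probability at least $1/N$. By data processing, $I(Y_i;Y_{i+1}\mid Y_{<i})\ge\ln\frac N{N-1}$. This rearranges to the claim.

Let $\psi(y)=y\ln y-y+1\ge0$. For uniform $V$ we have $\mathbb E\,G_V=\bar G$, so
$$\mathbb E\,\psi(G_V/\bar G)=d_1+\dots+d_v\le\frac vn\ln T\le\frac{\ln2}{10}<0.07.$$
On $[0,1/2]$ we have $\psi\ge\psi(1/2)>0.15$. Markov's inequality finishes the proof. ∎

The next lemma is the main step. The margin has small population mass even when the scores are chosen after seeing the sample, provided that the choice carries little information. The proof combines Lemma 2 with mutual-information generalization bounds [RZ, XR] and with leave-one-out estimates on prefixes, as in [ACSZ].

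**Lemma 3.** Let $S\sim\nu^{2n}$, with $n\ge10\Lambda$. Let $D$ be a finitely valued random variable that may depend arbitrarily on $S$. Let $L_1,\dots,L_N$ be scores determined by $D$. For $\theta\ge1/T$ and an integer $\tau\ge1$, put
$$F(x)=\min\Big\{1,\ \frac1\tau\,\#\{t\le N:\kappa(L_t,x)>2\theta\}\Big\}.$$
Then
$$\mathbb E\int F\,d\nu\le\frac4n\Big(\frac{N\beta}\tau+20\Lambda H(D)\Big),$$
where $\beta=2\,\mathbb E\widehat{\mathfrak R}(S)/\theta$. If $\theta\ge2r(k)$, the bound also holds with $\beta=k$.

*Proof.* Apply an independent uniform permutation to $S$, leaving $D$ unchanged. This changes neither $F$ nor the law of $S$. It makes the joint law of $(S,D)$ invariant under permutations of $S$.

Let $v=\lfloor n/(10\Lambda)\rfloor\ge n/(20\Lambda)$. Since the $s_j$ are independent,
$$\sum_jI\big(s_j;(D,s_{<j})\big)=I(S;D)\le H(D).$$
Fix $j\in\{2n-v+1,\dots,2n\}$ whose term is at most $H(D)/v$. Define the following function, which is determined by $(D,s_{<j})$:
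$$\varphi(x)=\min\Big\{1,\ \frac1\tau\,\#\{t\le N:\kappa_{[j-1]}(L_t,x)>\theta\}\Big\}.$$

*Step 1: $\varphi$ is small at $s_j$.* By permutation invariance and Lemma 1, for each $t$,
$$\Pr\big(\kappa_{[j-1]}(L_t,s_j)>\theta\big)=\frac1j\,\mathbb E\,\#\{i\le j:\kappa_{[j]\setminus\{i\}}(L_t,s_i)>\theta\}\le\frac\beta n.$$
Thus $\mathbb E\varphi(s_j)\le N\beta/(\tau n)$.

*Step 2: $\varphi$ is small under $\nu$.* Let $s'\sim\nu$ be independent of everything else. Since $e^{-y}\le1-y/2$ on $[0,1]$, we have $\mathbb E\exp\big(\frac12\int\varphi\,d\nu-\varphi(s')\big)\le1$. The Donsker–Varadhan inequality gives
$$\tfrac12\,\mathbb E\int\varphi\,d\nu-\mathbb E\varphi(s_j)\le I\big(s_j;(D,s_{<j})\big)\le\frac{20\Lambda H(D)}n.$$

*Step 3: $\varphi$ dominates $F/2$ on average.* Fix $x$, $D$ and the sample before permutation. The entries sent to positions $j,\dots,2n$ form a uniform subset of size at most $v$. Choose $\tau F(x)$ indices $t$ with $\kappa(L_t,x)>2\theta$. By Lemma 2, each has $\kappa_{[j-1]}(L_t,x)>\theta$ with probability at least $1/2$. So the mean of $\varphi(x)$ over the permutation is at least $F(x)/2$.

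The three steps together prove the lemma. ∎

Smoothness enters only through the following bound, a version of sample compression [LW] for dependent data.

A **template** of length $m$ is a list $((i_1,\gamma_1),\dots,(i_m,\gamma_m))$. Its indices lie in $[T]$, and its tags $\gamma_u$ lie in a fixed set of size at most $T^2$. A **decoder** is a fixed rule that maps a template and the points $x_{i_1},\dots,x_{i_m}$ to sets $V_t\subseteq\mathcal X$, one for each round. The set $V_t$ may depend on points that arrive after round $t$.

**Lemma 4.** Let $(x_t)$ be a $\sigma$-smooth sequence of length at most $T$, with $\sigma\ge1/T$. Fix a decoder. For any random template of length $m$, depending arbitrarily on the sequence,
$$\mathbb E\,\#\{t:x_t\in V_t\}\le\frac2\sigma\,\mathbb E\sum_t\mu(V_t)+4\Lambda\,\mathbb Em+1.$$

*Proof.* First fix a template, with index set $Q$. For $c\in\mathcal X^Q$, let $V_s(c)$ denote the decoded sets. Define
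$$M_t=\int\exp\Big(\sum_{s\le t,\ s\notin Q}\Big[\mathbf 1\{x_s\in V_s(c)\}-\frac2\sigma\mu(V_s(c))\Big]\Big)\prod_{i\in Q,\ i>t}\frac{d\mu(c_i)}\sigma,$$
where $c_i=x_i$ for $i\in Q$ with $i\le t$. This is a supermartingale for the filtration of the covariates:

- If $t\notin Q$, use Fubini's theorem and $\mathbb E[e^{\mathbf 1\{x_t\in V\}}\mid x_{<t}]\le1+(e-1)\mu(V)/\sigma\le e^{2\mu(V)/\sigma}$.
- If $t\in Q$, then $M_t=u(x_t)$ and $M_{t-1}=\sigma^{-1}\int u\,d\mu$ for a function $u\ge0$ determined by $x_{<t}$. Smoothness gives $\mathbb E[M_t\mid x_{<t}]\le M_{t-1}$.

The final value $M$ therefore has mean at most $M_0\le\sigma^{-m}$.

There are at most $T^{3m}$ templates of length $m$. Hence $W=\sum(\sigma/2T^3)^mM$, summed over all templates, has $\mathbb EW\le2$. Simultaneously for every template,
$$\#\{t:x_t\in V_t\}-m-\frac2\sigma\sum_t\mu(V_t)\le\ln M\le\ln W+m\ln(2T^3/\sigma).$$
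Take expectations, using $\mathbb E\ln W\le\ln2$ and $1+\ln(2T^4)\le4\Lambda$. ∎

## 4. From margins to regret

A **cell** consists of a sample $S$ of even size, a threshold $\theta\ge T^{-1/2}$, and a score $L$ that is initially $0$.

A **routing procedure** with rate $q\in(0,1]$ processes data $(x_t,g_t)\in\mathcal X\times[-1,1]$. In round $t$ it does the following.

1. It offers $x_t$ to at most $\Lambda^2$ cells in turn. A cell averages $3\Lambda T$ independent estimates of $\kappa(L,x_t)$ and accepts if the average is at most $3\theta$. The first cell to accept **serves** the round.
2. It outputs a fresh unbiased estimate of the serving cell's $a(L,x_t)$. If no cell accepts, it outputs $0$.
3. It reads $g_t$ and draws $w_t$, which equals $\pm1$ with probabilities $q(1\pm g_t)/2$ and equals $0$ otherwise. The serving cell, if any, adds $w_t\delta_{x_t}$ to its score. We call $t$ a **training round** if $w_t\ne0$.
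4. It may create new cells.

Call a run **accurate** if every average in step 1 is within the cell's $\theta$ of its mean. For any fixed data, Hoeffding's inequality bounds the probability of an inaccurate run by $2T\Lambda^2e^{-6\Lambda}\le T^{-2}$. In an accurate run,
$$\text{acceptance implies }\kappa\le4\theta,\qquad\text{and rejection implies }\kappa>2\theta.\tag{2}$$

Write $\theta_t$ for the threshold of the cell serving round $t$. The **cost** of a run is
$$\mathcal C=\frac1q\sum_{\text{cells}}\Phi(0)+4\sum_{t\text{ served}}\theta_t+\#\{\text{unserved rounds}\}.$$

**Lemma 5.** Given $P$ routing procedures, there is a learner making $\tilde O(PT^3)$ oracle calls per round such that
$$\mathbb E\,\mathrm{Reg}\le\min_{p\le P}\mathbb E\,\mathcal C_p+O\big(\sqrt{T\ln(2P)}\big).$$
Here procedure $p$ is run on the actual covariates and some random $g_1,\dots,g_T\in[-1,1]$, with coins independent of all these data.

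*Proof.* We use the standard device of redrawing all coins in every round [CL, Chapter 4].

In round $t$, the learner runs each procedure $T$ times from scratch on $(x_{\le t},g_{<t})$, with fresh coins. Let $\hat y_t^p$ be the average of the round-$t$ outputs of procedure $p$. The learner predicts the exponentially weighted average $\hat y_t$ of these values, using the past gains $g_s\hat y_s^p$. It then lets $-g_t\in[-1,1]$ be a subgradient of $f_t$ at $\hat y_t$.

Fix $p$. Let $\bar a_t$ be the mean round-$t$ output of procedure $p$, which is a deterministic function of $(x_{\le t},g_{<t})$. Then $\mathbb E|\hat y_t^p-\bar a_t|\le T^{-1/2}$. Convexity and the $O(\sqrt{T\ln P})$ regret of exponential weights give
$$\mathbb E\,\mathrm{Reg}\le\mathbb E\sup_h\sum_tg_t\big(h(x_t)-\bar a_t\big)+O\big(\sqrt{T\ln(2P)}\big).$$

Now fix all the data and any $h$, and consider one independent run. Let $a_t,\kappa_t$ be the exact values of $a,\kappa$ at the serving cell. Telescope (1) within each cell and use $\Phi(L)\ge L(h)$:
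$$\sum_{t\text{ served}}w_t\big(h(x_t)-a_t\big)\le\sum_{\text{cells}}\Phi(0)+\sum_{t\text{ served}}|w_t|\kappa_t.$$
Given all earlier coins, $\mathbb Ew_t=qg_t$ and $\mathbb E|w_t|=q$. Take expectations, divide by $q$, and use (2). Each unserved round contributes at most $1$, so
$$\sum_tg_t\big(h(x_t)-\bar a_t\big)\le\mathbb E[\mathcal C_p\mid\text{data}]+1.$$
The right side does not depend on $h$. Take the supremum over $h$, and then the expectation over the data. ∎

It remains to construct routing procedures of small expected cost.

## 5. Proof of Theorem 1

If $\sigma T<10\Lambda$, the theorem follows from $\mathrm{Reg}\le2T$. So assume $\sigma T\ge10\Lambda$.

### The procedure

The procedure has one parameter $b\ge1$. Set
$$\rho=\frac1{100\Lambda^2},\qquad q=\frac\rho{640\Lambda^2}.$$
There is one **level** for each number $k=10\Lambda\cdot4^i\le T$ with $i\ge0$ an integer. Levels are ordered by decreasing $k$, and the cells of level $k$ have threshold $\theta=b/\sqrt k$. Every round enters the first level. A round that a level does not serve enters the next one.

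Each level organizes its past by the logarithmic method of Bentley and Saxe [BS]. Let $J$ be the set of rounds entering the level, ranked in time order. For an integer $e\ge0$ and an odd integer $u\ge1$, the rounds of $J$ with ranks in
$$\big((u-1)2^ek/\rho,\ u2^ek/\rho\big]$$
form a **block** $B$ of **scale** $e$. We consider only completed blocks.

At the end of its last round, block $B$ creates a cell. Its sample has size $2n_B$, where $n_B=\rho|B|=2^ek$. The sample is drawn i.i.d. from the empirical distribution $\nu_B$ of $(x_s)_{s\in B}$.

For every $t\in[T]$, let $c_t=\lfloor|J\cap[t-1]|\,\rho/k\rfloor$. The block $(e,u)$ is **active** at time $t$ if $\lfloor c_t/2^e\rfloor=u$. If $t\in J$, the level offers $x_t$ to the cells of all active blocks, in order of scale.

The following properties come from the binary expansion of $c_t$.

- There are at most $\Lambda$ scales. Blocks of one scale are disjoint, and at most one of them is active at a time.
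- The blocks active at time $t$ cover all but fewer than $k/\rho$ rounds of $J\cap[t-1]$.
- The number of blocks completed before time $t$ is $c_t$.

### One level

**Lemma 6.** Suppose a level has $\theta\ge2r(k)$. Let $J'\subseteq J$ be the set of rounds it does not serve. Then
$$\mathbb E|J'|\le\tfrac14\,\mathbb E|J|+132\Lambda^2\sqrt{Tk/\sigma}.$$

*Proof.* Let $\tau=\lceil\sqrt{\sigma Tk/\rho}\,\rceil$. Let $L_{B,t}$ be the score of block $B$ at the start of round $t$, and let $\kappa^B$ be its soft margin. For every $t\in[T]$, define
$$U_t=\{x:\kappa^B(L_{B,t},x)>2\theta\text{ for every block }B\text{ active at }t\},$$
$$V_t=\{x\in U_t:\ x\text{ lies in fewer than }(\Lambda+1)\tau\text{ of }U_{t+1},\dots,U_T\}.$$
Call $s\in J$ **persistent** if $x_s$ lies in at least $(\Lambda+1)\tau$ of $U_{s+1},\dots,U_T$.

In an accurate run, $t\in J'$ implies $x_t\in U_t$ by (2). Hence
$$\mathbb E|J'|\le\mathbb E\,\#\{\text{persistent rounds}\}+\mathbb E\,\#\{t:x_t\in V_t\}+1.\tag{3}$$
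Let $Z$ be the number of training rounds in $J$. Membership of $t$ in $J$ is decided before $w_t$ is drawn, so $\mathbb EZ=q\,\mathbb E|J|$.

*Persistent rounds.* A round belongs to at most $\Lambda$ blocks. By the pigeonhole principle, each persistent $s$ satisfies one of the following.

1. There are at least $\tau$ times $t>s$ at which $s$ belongs to no active block.
2. For some block $B\ni s$, there are at least $\tau$ times $t$ at which $B$ is active and $\kappa^B(L_{B,t},x_s)>2\theta$.

Counting pairs $(s,t)$ shows that at most $Tk/(\rho\tau)$ rounds are of the first kind.

For the second kind, condition on the data, on all the $w_t$, and on the coins of the earlier levels. This fixes $J$ and the blocks. For each block $B$, it also fixes the number $N_B$ of times at which $B$ is active, and the number $Z_B$ of training rounds of $J$ among those times. The sample of $B$ is still i.i.d. from $\nu_B$.

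Let $D_B$ record which of these $Z_B$ training rounds are served by $B$. Under our conditioning, $D_B$ determines all the scores $L_{B,t}$, and its entropy is at most $Z_B$. Apply Lemma 3 with $\beta=k$. The conditional expected number of $s\in B$ satisfying condition 2 for this block is at most
$$|B|\cdot\frac4{n_B}\Big(\frac{N_Bk}\tau+20\Lambda Z_B\Big)=\frac4\rho\Big(\frac{N_Bk}\tau+20\Lambda Z_B\Big).$$
We have $\sum_BN_B\le\Lambda T$ and $\sum_BZ_B\le\Lambda Z$. Since $80\Lambda^2q/\rho=1/8$, it follows that
$$\mathbb E\,\#\{\text{persistent rounds}\}\le\frac{5\Lambda Tk}{\rho\tau}+\frac18\,\mathbb E|J|.\tag{4}$$

*The sets $V_t$.* We now drop the conditioning. A point $x$ belongs to $V_t$ only at the last $(\Lambda+1)\tau$ times at which it belongs to $U_t$. Therefore $\sum_t\mu(V_t)\le2\Lambda\tau$.

Describe the sets by a template with two kinds of entries.

- For each sample point of each block, record the round from which it was drawn. Tag it with the block's completion time, its scale, and the symbol $0$.
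- For each training round $t$ served by this level, record $t$. Tag it with $t$, the scale of the serving block, and $w_t$.

There are at most $3T\Lambda\le T^2$ possible tags. The completion times determine every $c_t$, and hence the active blocks at every time. The tags and recorded points then determine every sample and every score. So a fixed decoder recovers all the $U_t$ and $V_t$. On malformed templates, let it output empty sets.

The template has length at most $2\rho\Lambda|J|+Z$. Since $4\Lambda(2\rho\Lambda+q)\le1/8$, Lemma 4 gives
$$\mathbb E\,\#\{t:x_t\in V_t\}\le\frac{4\Lambda\tau}\sigma+\frac18\,\mathbb E|J|+1.\tag{5}$$

Substitute (4) and (5) into (3). By the choice of $\tau$, the terms not involving $J$ total at most
$$13\Lambda\sqrt{Tk/(\rho\sigma)}+2\le132\Lambda^2\sqrt{Tk/\sigma}.\qquad∎$$

### Summing over levels

Apply Lemma 5 to the $O(\Lambda)$ procedures in which $b$ is a power of two between $1$ and $8\sqrt T$. This defines the learner. It uses no knowledge of $\sigma$, $\mu$ or $\mathfrak R$.

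Let $m=\lceil\sigma T\rceil$ and $b_*=\max\{1,4\mathfrak R_m/\sqrt m\}$. Consider the procedure with $b_*\le b<2b_*$.

By (R2), a block $B$ at level $k$ has $\Phi(0)\le n_B\,r(k)=\rho|B|\,r(k)$. Also $\sum_B|B|\le\Lambda|J|$. The level therefore contributes at most
$$\big(640\Lambda^3r(k)+4\theta\big)|J|\tag{6}$$
to the cost.

*Levels with $k>m$.* Both $r(k)$ and $\theta$ are at most $b/\sqrt m$, and $|J|\le T$. So (6) is $O(\Lambda^3b\sqrt{T/\sigma})$.

*Levels with $k\le m$.* By (R3),
$$2r(k)\le\frac{4\mathfrak R_m}{\sqrt{mk}}\le\theta,$$
so Lemma 6 applies. We claim that all these levels satisfy
$$\mathbb E|J|\le528\Lambda^2\sqrt{Tk/\sigma}.\tag{7}$$
The first of them has $k>m/4$, so (7) follows there from $|J|\le T$. If (7) holds at level $k$, then Lemma 6 gives $\mathbb E|J'|\le264\Lambda^2\sqrt{Tk/\sigma}$, which is (7) for $k/4$. This proves the claim.

By (7), the expectation of (6) is $O(\Lambda^5b\sqrt{T/\sigma})$ at each of these levels. The last level has $k=10\Lambda$, so it leaves $O(\Lambda^{5/2}\sqrt{T/\sigma})$ rounds unserved in expectation.

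There are at most $\Lambda$ levels. Hence $\mathbb E\,\mathcal C=O(\Lambda^6b\sqrt{T/\sigma})$. Finally, $m\ge\sigma T$ gives
$$b\sqrt{T/\sigma}\le2\sqrt{T/\sigma}+8\,\mathfrak R_m/\sigma.$$
Lemma 5 completes the proof. ∎

## 6. Proof of Theorem 2

Write $R=\mathfrak R_T(\mu)$. We use a single routing procedure, with $q=1/(2600\Lambda^2)$.

Leave the first $20\Lambda$ rounds unserved. For each $n=10\Lambda\cdot2^i$ with $i\ge0$ and $2n<T$, the rounds in $(2n,\min\{4n,T\}]$ form an **epoch**.

The epoch has one cell for each threshold $\theta_\ell=2^\ell/\sqrt T$, for $\ell=0,1,\dots$, ending with the first threshold that is at least $1$. All these cells use the sample $S=(x_1,\dots,x_{2n})$. Each round of the epoch is offered to them in order of increasing threshold. The last cell always accepts.

Fix an epoch, of length $N\le2n$, and a cell $\ell$ other than the last. Let $J_\ell$ be the set of rounds offered to this cell, and let $L_t$ be its score at the start of round $t$. Put
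$$V_t=\{x:\kappa(L_t,x)>2\theta_\ell\}.$$

Let $D\in\{0,\pm1\}^N$ have entry $w_t$ at the rounds that this cell serves, and $0$ elsewhere. Its number of nonzero entries satisfies $\mathbb E\|D\|_0\le q\,\mathbb E|J_\ell|$. Since $\sum_{z\in\{0,\pm1\}^N}(4T)^{-\|z\|_0}\le2$, Gibbs' inequality gives
$$H(D)\le2\Lambda q\,\mathbb E|J_\ell|+1.$$

Condition on the covariates of the epoch. Then $S$ still has law $\mu^{2n}$, and $D$ determines the scores. Apply Lemma 3 with $\tau=N$ and $\beta\le2R/\theta_\ell$. Averaging over the conditioning, which cannot increase entropy on average, gives
$$\mathbb E\sum_t\mu(V_t)\le\frac{16R}{\theta_\ell}+160\Lambda H(D).$$

Next condition on $S$ instead. The covariates of the epoch are i.i.d., and the sets $V_t$ are described by a template of length $\|D\|_0$. Lemma 4 with $\sigma=1$, together with (2), gives
$$\mathbb E|J_{\ell+1}|\le2\,\mathbb E\sum_t\mu(V_t)+4\Lambda q\,\mathbb E|J_\ell|+2\le\frac14\,\mathbb E|J_\ell|+\frac{32R}{\theta_\ell}+O(\Lambda).$$

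Put $e_\ell=\theta_\ell\,\mathbb E|J_\ell|$. All thresholds are below $2$, so
$$e_0=N/\sqrt T,\qquad e_{\ell+1}\le e_\ell/2+O(R+\Lambda).$$
Hence $\sum_\ell e_\ell\le2N/\sqrt T+O(\Lambda R+\Lambda^2)$. Each of the at most $\Lambda$ cells also contributes $\mathbb E\Phi(0)/q=O(\Lambda^2R)$.

The epoch therefore has expected cost $O(\Lambda^3R+\Lambda^2+N/\sqrt T)$. Summing over at most $\Lambda$ epochs, and adding the $20\Lambda$ unserved rounds, gives $O(\Lambda^4R+\sqrt T)$. Lemma 5 with $P=1$ completes the proof. ∎

## 7. Optimality

All lower bounds here use absolute loss with labels $\pm1$. Losses with curvature may admit faster rates.

For Theorem 2, take the labels to be independent uniform signs. Every learner then has expected regret exactly $\mathfrak R_T(\mu)$.

For Theorem 1, the first row of the table is optimal by Blanchard's lower bound when $\sigma\le1/2$, and by the random-label bound otherwise. The case $d=1$ also shows that the second row is optimal. For the third row we rescale the binary-search construction used in [BDGR, Bla].

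**Proposition 7.** Let $1/T\le\sigma\le1$ and $0<\gamma\le1$. There is a $\{\pm1\}$-valued class $\mathcal G$ of VC dimension at most $5\sigma T$ with the following property. Every learner has expected regret at least $\gamma T/2$ against $\gamma\mathcal G$ on some $\sigma$-smooth instance.

*Proof.* Let $p=\lfloor1/\sigma\rfloor$ and $d=\lceil2T/p\rceil\le5\sigma T$. On the domain $[d]\times[0,1]$, let $\mathcal G$ consist of the functions $h_c(j,z)=\mathrm{sign}(z-c_j)$ for $c\in[0,1]^d$, with $\mathrm{sign}(0)=1$. Its VC dimension is $d$.

Draw $c$ uniformly. Let $z_{j,1},\dots,z_{j,p}$ be the first $p$ midpoints in a binary search for $c_j$. Let $\mu$ be uniform on the $dp$ points $(j,z_{j,i})$.

In each round choose $j\in[d]$ uniformly. If this is the $i$-th time that $j$ is chosen, present $x_t=(j,z_{j,\min\{i,p\}})$. Use the label $h_c(x_t)$ if $i\le p$, and an independent uniform sign otherwise. For fixed $c$, the conditional density of $x_t$ with respect to $\mu$ is at most $p\le1/\sigma$.

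With $c$ random, every label is a uniform sign given the learner's observations. The learner's expected loss is therefore $T$. The comparator $\gamma h_c$ has loss $1-\gamma$ when $i\le p$, and expected loss $1$ otherwise. By Markov's inequality, $\Pr(i>p)\le T/(dp)\le1/2$ in each round. So the expected regret is at least $\gamma T/2$ on average over $c$, and hence for some fixed $c$. ∎

Take $\gamma=(5\sigma T)^{-1/\alpha}$. The fat-shattering dimension of $\gamma\mathcal G$ is at most $5\sigma T$ at scales $\epsilon\le\gamma$, and zero at larger scales. It is thus at most $\epsilon^{-\alpha}$. The regret is $\Omega_\alpha(T^{1-1/\alpha}\sigma^{-1/\alpha})$, which matches the third row.

More generally, take any class $\mathcal H$ with at least two elements. Let $m=\lceil\sigma T\rceil$ and $\gamma=r(m)$. By (R2) and (R3),
$$\mathfrak R_n(\gamma\mathcal G)=O\big(\gamma\min\{n,\sqrt{mn}\}\big)=O\big(\mathfrak R_n(\mathcal H)\big)\qquad\text{for all }n.$$
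Yet $\gamma\mathcal G$ forces regret at least $\mathfrak R_m(\mathcal H)/(4\sigma)$. So among bounds that depend only on the growth of the Rademacher complexity, the leading term of Theorem 1 is optimal up to logarithmic factors.

## References

- [ACSZ] I. Aden-Ali, Y. Cherapanamjeri, A. Shetty, N. Zhivotovskiy. Optimal PAC bounds without uniform convergence. FOCS 2023.
- [BDGR] A. Block, Y. Dagan, N. Golowich, A. Rakhlin. Smoothed online learning is as easy as statistical learning. COLT 2022.
- [BH] G. Buzaglo, E. Hazan. Oracle-efficient online classification with stochastic inputs and adversarial outputs. arXiv:2609.33760.
- [Bla] M. Blanchard. Agnostic smoothed online learning without knowledge of the base measure. arXiv:2410.05124.
- [BRS] A. Block, A. Rakhlin, A. Shetty. On the performance of empirical risk minimization with smoothed data. arXiv:2402.14987.
- [BS] J. Bentley, J. Saxe. Decomposable searching problems I: static-to-dynamic transformation. J. Algorithms, 1980.
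- [CGM] M. Cryan, H. Guo, G. Mousa. Modified log-Sobolev inequalities for strongly log-concave distributions. FOCS 2019.
- [CL] N. Cesa-Bianchi, G. Lugosi. *Prediction, Learning, and Games*. Cambridge University Press, 2006.
- [CY] X. Chen, Y. Yu. Agnostic smoothed online regression with adversarial responses. arXiv:2609.32478.
- [HHSY] N. Haghtalab, Y. Han, A. Shetty, K. Yang. Oracle-efficient online learning for smoothed adversaries. NeurIPS 2022.
- [HILW] N. Haghtalab, N. Immorlica, B. Lucier, J. Z. Wang. Maximizing welfare with incentive-aware evaluation mechanisms. IJCAI 2020; arXiv:2011.01956.
- [LM] A. Lazaric, R. Munos. Hybrid stochastic-adversarial on-line learning. COLT 2009.
- [LW] N. Littlestone, M. Warmuth. Relating data compression and learnability. Manuscript, 1986.
- [MV] S. Mendelson, R. Vershynin. Entropy and the combinatorial dimension. Invent. Math., 2003.
- [OKK] P. Okoroafor, R. Kleinberg, M. P. Kim. Oracle-efficient hybrid learning with constrained adversaries. arXiv:2603.04546.
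- [RZ] D. Russo, J. Zou. Controlling bias in adaptive data analysis using information theory. AISTATS 2016.
- [VBRS] S. Voitovych, A. Block, A. Rakhlin, A. Shetty. Oracle-efficient and parameter-free agnostic smoothed online learning. arXiv:2610.10499.
- [WSS] C. Wu, J. Sima, W. Szpankowski. Oracle-efficient hybrid online learning with unknown distribution. arXiv:2401.15520.
- [XR] A. Xu, M. Raginsky. Information-theoretic analysis of generalization capability of learning algorithms. NeurIPS 2017.
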